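\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=25mm, top=25mm, bottom=25mm, right=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}

\begin{document}
\title{A short proof of degree-truncated choosability\\ of 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated $k$-choosable if it can be properly coloured from any lists $L$ with $|L(v)|\ge \min\{k,d_G(v)\}$ for all $v$. Jiang, Xu, Xu and Zhu [arXiv:2406.06035] showed that this holds with $k=12$ for all 3-connected non-complete planar graphs. This paper gives a short proof of their theorem. The proof works for $k=11$, which is the best bound currently known.
\end{abstract}

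\section{Introduction}

Graphs in this paper are finite and simple. Assume each vertex $v$ of a graph $G$ is given a set $L(v)$ of colours. We call $L$ a \emph{list assignment}, and an \emph{$L$-colouring} is a proper colouring in which each $v$ receives a colour from $L(v)$.

\begin{definition}
For a positive integer $k$, a graph $G$ is \emph{degree-truncated $k$-choosable} if it has an $L$-colouring whenever $|L(v)|\ge\min\{k,d_G(v)\}$ for all $v\in V(G)$.
\end{definition}

This notion sits between two classical results. A \emph{Gallai-tree} is a connected graph whose blocks are complete graphs or odd cycles.

\begin{theorem}[Borodin \cite{Borodin}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{thm-degree}
A connected graph $G$ that is not a Gallai-tree is $L$-colourable whenever $|L(v)|\ge d_G(v)$ for all $v$.
\end{theorem}

\begin{theorem}[Thomassen \cite{Thomassen}]\label{thm-five}
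A planar graph is $L$-colourable if one vertex has a non-empty list and all other vertices have lists of size at least $5$.
\end{theorem}

A question of Richter (see \cite{Hutchinson}) was whether $k=6$ suffices for all 3-connected non-complete planar graphs. Hutchinson \cite{Hutchinson} treated outerplanar graphs, and Cranston, Pruchnewski, Tuza and Voigt \cite{CPTV} treated $K_5$-minor free graphs in which the components formed by the vertices of small degree are far apart. Zhou, Zhu and Zhu \cite{ZZZ} showed that the least $k$ that suffices lies between $8$ and $16$. Jiang, Xu, Xu and Zhu \cite{JXXZ} raised the lower bound to $9$ by an example, and their main theorem lowered the upper bound to $12$. As reported by Zhou \cite{Zhou}, a later paper (reference [10] there) shows that the answer is $10$ or $11$.

In this paper, we give a short proof of the main theorem of \cite{JXXZ} in the following form.

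\begin{theorem}\label{thm-main}
If $G$ is a 3-connected planar graph and $G$ is not complete, then $G$ is degree-truncated $11$-choosable, and hence degree-truncated $12$-choosable.
\end{theorem}

The outline comes from earlier work. As in \cite{CPTV}, we shorten the lists of the vertices of large degree and colour these vertices by Theorem \ref{thm-five}. As in \cite{ZZZ}, each component $Q$ formed by the vertices of small degree is protected by all but at most two of its neighbours, and no vertex protects more than two components. As in \cite{JXXZ}, protecting a component costs three colours.

The simplification comes from contracting $Q$ into one of its protectors. This keeps the graph planar, and gives that protector a colour used by no other neighbour of $Q$. Following this one colour through the blocks of $Q$ replaces the step-by-step colouring procedure, the confined vertices and the case analysis of lists in \cite{JXXZ}. Moreover, a single extremal choice replaces the reduction to the case that the vertices of large degree induce a 2-connected graph. We have not seen the proof of the bound $11$ reported in \cite{Zhou}, so these comparisons are with \cite{JXXZ} only. We claim neither that bound nor the count $11=5+3+3$ as new.

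We remark that for the bound $12$, greedy colouring of 5-degenerate graphs can take the place of Theorem \ref{thm-five}.

\section{Three preliminary lemmas}

We identify an induced subgraph with its vertex set. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. Assume $Q$ is an induced subgraph of $G$ and $\phi$ assigns colours to some vertices outside $Q$. For $v\in Q$, let $L^\phi(v)$ consist of the colours in $L(v)$ not used by $\phi$ on the neighbours of $v$. We say $\phi$ \emph{extends to $Q$} if $Q$ is $L^\phi$-colourable. Note that $|L(v)|\ge d_G(v)$ implies $|L^\phi(v)|\ge d_Q(v)$.

\begin{definition}
Assume $Q$ is a connected graph. A subset of $V(Q)$ is \emph{tiled} if it is the union of a (possibly empty) family of pairwise vertex disjoint blocks of $Q$. For a block $B$ and $y\in B$, the \emph{branch} of $B$ at $y$ is the component of $Q-E(B)$ containing $y$.
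\end{definition}

The branches of $B$ partition $V(Q)$. The branch at $y$ meets $B$ only in $y$, and a vertex of this branch farthest from $y$ is a non-cut vertex of $Q$.

The first lemma is well known \cite{Borodin,ERT}. We include its short proof.

\begin{lem}\label{lem-tile}
Assume $Q$ is connected, $|L(v)|\ge d_Q(v)$ for all $v$, and $Q$ is not $L$-colourable. Then
\begin{enumerate}
\item[(1)] $|L(v)|=d_Q(v)$ for all $v$;
\item[(2)] for each colour $c$, the set $\{v: c\in L(v)\}$ is tiled.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $|L(v)|>d_Q(v)$, then $Q$ can be coloured greedily in order of decreasing distance from $v$.

(2) If $Q$ has no cut-vertex, then all lists are equal. Otherwise there would be an edge $xy$ and a colour in $L(x)-L(y)$, and after giving this colour to $x$ we could colour $Q-x$ by (1). So assume $Q$ is the union of two smaller connected graphs $Q_1,Q_2$ sharing only a vertex $v$. Let $A_i$ be the set of colours in $L(v)$ that $v$ receives in no $L$-colouring of $Q_i$. Then $L(v)=A_1\cup A_2$, and $|A_i|\le d_{Q_i}(v)$ by (1). Hence $A_1\cap A_2=\emptyset$ and $|A_i|=d_{Q_i}(v)$. Apply induction to each $Q_i$, with list $A_i$ at $v$.
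\end{proof}

The next lemma plays the role of the very nice subgraphs of \cite{ZZZ,JXXZ}. It is an instance of a standard fact on orientations \cite{Hakimi}.

\begin{lem}\label{lem-orient}
Assume $\Gamma$ is a bipartite planar graph and $R$ is an independent set with $|R|\le 2$. Then $\Gamma$ has an orientation in which all out-degrees are at most $2$ and the vertices of $R$ have out-degree $0$.
\end{lem}

\begin{proof}
Place two tokens on each vertex outside $R$. Every edge has a token at one of its ends. A set of $m\ge 2$ edges has $n\ge 3$ ends, which carry at least $2n-4$ tokens, and $2n-4\ge m$ by Euler's formula. By Hall's theorem, the edges can be given distinct tokens, each taken from one of its ends. Orient each edge away from that end.
\end{proof}

The third lemma deals with a component that is protected by all of its uncoloured neighbours. Its first step is the rule (R1) of \cite{ZZZ,JXXZ}.

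\begin{lem}\label{lem-outer}
Assume a connected planar graph $G$ is partitioned into two non-empty connected induced subgraphs $Q$ and $I$, and $|L(v)|\ge d_G(v)$ for all $v\in Q$. Then there is a set $S$ of at most three colours such that every colouring of $N(Q)$ that avoids $S$ extends to $Q$.
\end{lem}

\begin{proof}
If a non-cut vertex $v$ of $Q$ has no neighbour in $I$, then colour $v$, remove its colour from the lists of its neighbours, and apply induction to $G-v$. So assume every non-cut vertex of $Q$ has a neighbour in $I$. By Theorem \ref{thm-degree}, we may assume $Q$ is a Gallai-tree. No block of $Q$ is a $K_4$, since its four branches and $I$ would form a $K_5$-minor. Hence a non-cut vertex $v$ of $Q$ has $d_Q(v)\le 2$ and $|L(v)|\ge d_Q(v)+1$. By Lemma \ref{lem-tile}(1), any set $S$ of $d_Q(v)+1$ colours from $L(v)$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

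We derive the theorem from the following lemma, which is proved in Section \ref{sec-key}.

\begin{lem}\label{lem-key}
Assume $Q$ is a connected induced subgraph of a planar graph $G$, $|L(v)|\ge d_G(v)$ for all $v\in Q$, and the following hold:
\begin{enumerate}
\item[(A)] $|N(X)|\ge 3$ for every non-empty $X\subseteq V(Q)$.
\item[(B)] For every $t\in N(Q)$, the set $N(Q)-t$ lies in one component of $G-Q-t$.
\end{enumerate}
Let $w_1,w_2\in N(Q)$ be distinct, and let $P=N(Q)-\{w_1,w_2\}$. Then there are a vertex $u\in P$ and a set $S$ of at most three colours such that an assignment $\phi$ of colours to $N(Q)$ extends to $Q$ whenever
\begin{equation}\label{eq-star}
\phi(P)\cap S=\emptyset \quad\text{and}\quad \phi(u)\notin\phi(N(Q)-u). \tag{$*$}
\end{equation}
\end{lem}

Assume $G$ is a 3-connected non-complete planar graph, $|L(v)|\ge\min\{11,d_G(v)\}$ for all $v$, and $G$ is not $L$-colourable. Let $V_1$ be the set of vertices of degree at most $10$, and let $V_2=V(G)-V_1$. As $G$ is not a Gallai-tree, $V_2\neq\emptyset$ by Theorem \ref{thm-degree}. We call the components of $G[V_1]$ \emph{pieces}. Each piece $Q$ has $\emptyset\ne N(Q)\subseteq V_2$.

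Call an induced subgraph $H$ of $G$ \emph{closed} if it contains all neighbours of each vertex in $H\cap V_1$. For example, $G$ is closed. Let $H$ be a smallest closed subgraph that is not $L$-colourable. By Theorem \ref{thm-five}, $H$ meets $V_1$, and hence contains a piece together with its neighbours. Choose
\begin{itemize}
\item a piece $Q_0\subseteq H$,
\item a set $Z\subseteq N(Q_0)$ with $|Z|\le 1$, and
\item a component $I$ of $H-Q_0-Z$ that meets $N(Q_0)$,
\end{itemize}
so that $|I|$ is minimum. (Such triples exist, for instance with $Z=\emptyset$.) Let $\mathcal Q$ be the set of pieces that meet $I$. Each $Q\in\mathcal Q$ satisfies $Q\subseteq I$ and $N(Q)\subseteq I\cup Z$.

\begin{clm}\label{clm-AB}
Each $Q\in\mathcal Q$ satisfies (A) and (B).
\end{clm}

\begin{proof}
For non-empty $X\subseteq V(Q)$, the set $N(X)$ separates $X$ from $Q_0$. So (A) follows from 3-connectivity.

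Let $t\in N(Q)$, and let $J$ be a component of $H-Q-t$ that meets $N(Q)$. If $J$ is disjoint from $Q_0\cup Z$, then $J\cup Q$ is a connected subgraph of $H-Q_0-Z$. Hence $J\subseteq I-Q$, and the triple $(Q,\{t\},J)$ contradicts the minimality of $|I|$. So $J$ meets $(Q_0\cup Z)-t$. As this set is connected in $H-Q-t$, there is only one such $J$, and (B) holds.
\end{proof}

The graph $H'=H-Q_0-I$ is closed, since every vertex of $H'$ with a neighbour in $Q_0\cup I$ belongs to $N(Q_0)\subseteq V_2$. By the minimality of $H$, it has an $L$-colouring $\psi$. We shall extend $\psi$ to $H$.

Let $Y=(I\cap V_2)\cup Z$. Let $\Gamma$ be the bipartite graph with parts $\mathcal Q\cup\{Q_0\}$ and $Y$, in which each $Q\in\mathcal Q$ is joined to $N(Q)$, and $Q_0$ is joined to $N(Q_0)\cap I$. It is a minor of $G$, and hence planar. Orient $\Gamma$ by Lemma \ref{lem-orient} with $R=\{Q_0\}\cup Z$. We define a set $P_Q$ of \emph{protectors} and a set $S_Q$ of at most three colours as follows:
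\begin{itemize}
\item For $Q\in\mathcal Q$, choose distinct $w_1,w_2\in N(Q)$ so that $\{w_1,w_2\}$ contains all out-neighbours of $Q$. Let $P_Q=N(Q)-\{w_1,w_2\}$, and let $u_Q$ and $S_Q$ be given by Lemma \ref{lem-key}.
\item Let $P_{Q_0}=N(Q_0)\cap I$, and let $S_{Q_0}$ be given by Lemma \ref{lem-outer}, applied to $G[Q_0\cup I]$ with the lists $L^\psi$.
\end{itemize}
If $v\in P_Q$, then $(v,Q)$ is an arc. So each vertex protects at most two pieces, and a vertex of $Z$ protects none. For $v\in Y$, let
\[
L^*(v)=\begin{cases}
\{\psi(v)\}, &\text{if } v\in Z,\\
L(v)-\bigcup_{Q:\,v\in P_Q}S_Q, &\text{otherwise.}
\end{cases}
\]
Then $|L^*(v)|\ge 11-3-3=5$ for $v\in Y-Z$.

Let $G^*$ be obtained from $G[I\cup Z]$ by contracting each $Q\in\mathcal Q$ into the vertex $u_Q$. Then $G^*$ is a planar graph on $Y$ that contains $G[Y]$, and $u_Q$ is adjacent in $G^*$ to all of $N(Q)-u_Q$. By Theorem \ref{thm-five}, $G^*$ has an $L^*$-colouring $\phi$.

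Every edge between $H'$ and $I$ has an end in $Z$, so $\psi\cup\phi$ is a proper colouring. It extends to each $Q\in\mathcal Q$ because \eqref{eq-star} holds, and to $Q_0$ because $\phi(P_{Q_0})\cap S_{Q_0}=\emptyset$. As distinct pieces are non-adjacent, $H$ is $L$-colourable, a contradiction. \qed

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}

Call an assignment of colours to $N(Q)$ \emph{bad} if it does not extend to $Q$. Assume the lemma fails. Then for every $u\in P$ and every set $S$ of at most three colours, some bad assignment satisfies \eqref{eq-star}. By (A), $P\neq\emptyset$. So bad assignments exist, and $Q$ is a Gallai-tree by Theorem \ref{thm-degree}. Lemma \ref{lem-tile} applies to $L^\phi$ for each bad $\phi$.

\begin{clm}\label{clm-three}
Each $v\in Q$ has at least three neighbours in $Q\cup\{w_1,w_2\}$. In particular, $|Q|\ge 2$.
\end{clm}

\begin{proof}
By (A), $|L(v)|\ge 3$. Take three colours of $L(v)$, and a bad $\phi$ that uses none of them on $P$. By Lemma \ref{lem-tile}(1), $d_Q(v)=|L^\phi(v)|\ge 3-|N(v)\cap\{w_1,w_2\}|$.
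\end{proof}

\begin{clm}\label{clm-branch}
Assume $u\in P$ is adjacent to a non-cut vertex $x$ of $Q$, and $B$ is the block containing $x$. Then $u$ has a neighbour in every branch of $B$.
\end{clm}

\begin{proof}
For a colour $c$, let $T_c=\{v\in Q: c\in L(v)\}$. Let $S$ be the set of colours $c$ for which $T_c$ is not tiled. By Lemma \ref{lem-tile}(2), a bad assignment uses every colour of $S$. Given any three colours, some bad assignment avoids them on $P$, and hence uses at most two of them. So $|S|\le 2$.

Take a bad $\phi$ satisfying \eqref{eq-star} for this $u$ and $S$, and let $c=\phi(u)$. As $c\notin S$, the set $T_c$ is tiled. By Lemma \ref{lem-tile}(1), every neighbour of $u$ in $Q$ belongs to $T_c$. As $u$ is the only vertex coloured $c$, we have $T_c-N(u)=\{v\in Q:c\in L^\phi(v)\}$, and this set is tiled by Lemma \ref{lem-tile}(2).

We compare the two tilings as one compares two matchings. Call a block \emph{old} if it occurs only in the tiling of $T_c$, and \emph{new} if it occurs only in the tiling of $T_c-N(u)$. Every vertex of a new block lies in an old block. Every vertex of an old block lies in a new block or is adjacent to $u$. Since $B$ is the only block containing $x$, it is old.

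Let $y\in B$. Starting at $y$, walk through new and old blocks alternately for as long as possible, leaving each block at a vertex other than the one at which it was entered. By the tree structure of the blocks, this walk moves away from $B$ at every step. So it stays in the branch at $y$ and eventually stops. It can stop only at a neighbour of $u$.
\end{proof}

\begin{clm}\label{clm-K2}
Under the assumptions of Claim \ref{clm-branch}, $B=K_2$.
\end{clm}

\begin{proof}
If $B=K_4$, then its four branches and $u$ form a $K_5$-minor. So assume $B$ is a cycle. By (B), a component $D$ of $G-Q-u$ contains $N(Q)-u$. By (B) with $t=w_1$, there is a path from $u$ to $w_2$ in $G-Q$, so $u$ has a neighbour in $D$.

The branch $Q_y$ at any $y\in B$ also has a neighbour in $D$. This follows from Claim \ref{clm-three} if $Q_y=\{y\}$, and otherwise from (A), which gives $Q_y-y$ a neighbour other than $y$ and $u$. Contract each branch to a vertex, and then contract $B$ to a triangle. Together with $u$ and $D$, this gives a $K_5$-minor, a contradiction.
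\end{proof}

If $Q$ has a single block, then $Q=K_2$ by Claim \ref{clm-K2}, and we let $U_1,U_2$ be its two one-vertex subsets. Otherwise, take two leaf blocks of $Q$, that is, blocks containing exactly one cut-vertex, and let $U_1,U_2$ be their sets of non-cut vertices. In both cases, $U_i$ is connected and has exactly one neighbour in $Q$, and $Q-U_1-U_2$ is connected or empty.

Each $U_i$ is adjacent to both $w_1$ and $w_2$. If $U_i$ has no neighbour in $P$, this follows from (A). Otherwise $U_i$ is a single vertex of degree $1$ in $Q$ by Claim \ref{clm-K2}, and it follows from Claim \ref{clm-three}.

Contract $U_1$ and $U_2$ to vertices $x_1$ and $x_2$, contract $Q-U_1-U_2$ to a vertex if it is non-empty, and draw the resulting graph in the plane. Now $Q$ has become a path $M$ from $x_1$ to $x_2$. The three paths $M$, $M_1=x_1w_1x_2$ and $M_2=x_1w_2x_2$ divide the plane into three regions.

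Let $u\in P$. If $u$ lies in the region bounded by $M\cup M_i$, then this cycle separates $u$ from $w_{3-i}$, contrary to (B) with $t=w_i$. So $u$ lies in the region bounded by $M_1\cup M_2$, and is not adjacent to an inner vertex of $M$. If $u$ is adjacent to both $x_1$ and $x_2$, then the cycle $M\cup x_1ux_2$ separates $w_1$ from $w_2$, contrary to (B) with $t=u$.

Hence all neighbours of $u$ in $Q$ lie in one set $U_i$. But $U_i$ consists of non-cut vertices of one block, and $Q-U_i$ is a branch of that block. This contradicts Claim \ref{clm-branch}, and Lemma \ref{lem-key} is proved. \qed

\end{document}
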